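\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\begin{frontmatter}

\title{Mixed spin-$(S,1/2)$ distorted diamond chain: sharp peak counts in the
Ising-Heisenberg limit and arbitrarily many peaks and plateaus beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed spin-$(S,1/2)$ distorted diamond chain is studied rigorously, with and without a transverse exchange between the nodal and interstitial spins. For Ising nodal spins of any magnitude, the largest possible number of resolved specific-heat peaks is determined. It is five at zero field and six in a field for XYZ dimers, and four and five for XXZ dimers. It is then proved that no bound survives an arbitrarily weak transverse exchange if $S\ge1$. For a small XXZ anisotropy $\Delta$ and a suitable range of couplings, the zero-field specific heat has at least $(\frac12-o(1))\ln(1/\Delta)/\ln\ln(1/\Delta)$ maxima. The same number of exact plateaus appears in a single magnetization curve of the undistorted chain, for $S=1$ at $1/4,1/6,1/8,\dots$ of the saturation value. Both effects are traced to a repulsion between singlet dimers, which decays factorially with their distance.
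\end{abstract}
\end{frontmatter}

\section{Introduction}

Diamond spin chains owe much of their popularity to azurite, which shows a magnetization plateau and a double-peak specific heat \cite{kik}. Both features are found in Ising-Heisenberg diamond chains, where the nodal spins are classical and the thermodynamics can be calculated exactly \cite{can}.

Ever richer thermal behavior has since been reported for these chains. Lisnyi and Stre\v{c}ka found four specific-heat peaks in the mixed spin-$(1,1/2)$ chain with a single-ion anisotropy and a field \cite{ls15}. For its distorted version they found up to three peaks at zero field, up to four in a field, and plateaus only at zero and one-half of the saturation magnetization \cite{ls16}. Lisnyi later obtained four and five peaks in the spin-$1/2$ distorted chain with ferromagnetic XXZ dimers \cite{lis24}. These are the largest numbers known to us for such chains. They were read from plots of the exact solution and came with no upper bound.

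With quantum nodal spins, the undistorted chain still conserves the total spin of each dimer and breaks into clusters \cite{tks,tsh}. Hida, Takano and Suzuki based the thermodynamics of the mixed chain on this fact and observed a multipeak specific heat numerically \cite{hts}. Cluster phases were also found in its anisotropic versions \cite{ht11,hida14}. Infinite series of such phases were inferred from numerical cluster energies for the orthogonal-dimer chain \cite{sr} and the bond-alternating mixed diamond chain \cite{hts10}. A perturbation theory around the spin-$1/2$ Ising-Heisenberg diamond chain was developed in Ref.~\cite{der}.

Our aim is to find out how many peaks and plateaus the chain of Ref.~\cite{ls16} can have. We first determine the exact maximum number of resolved peaks for every nodal spin $S$. It exceeds the numbers of Refs.~\cite{ls16,lis24}. We then prove that a weak transverse exchange makes both the number of peaks and the number of plateaus unbounded. The results hold in the thermodynamic limit and use no numerical input.

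Section~2 defines the model and derives the required solutions and bounds. Section~3 treats the ground state (Theorem~1) and the specific heat (Theorems~2 and~3). Section~4 contains the conclusions.

\section{Model and its exact solution}

Consider nodal spins $\mathbf S_k$ of magnitude $S$ and interstitial spins $\boldsymbol\sigma_{k,1},\boldsymbol\sigma_{k,2}$ of magnitude $1/2$, with the Hamiltonian
\begin{align}
\mathcal H=\sum_{k=1}^N\Big[&J_1\sigma^x_{k,1}\sigma^x_{k,2}+J_2\sigma^y_{k,1}\sigma^y_{k,2}+J_3\sigma^z_{k,1}\sigma^z_{k,2}
-h\,(S^z_k+\sigma^z_{k,1}+\sigma^z_{k,2})\nonumber\\
&+I_1(\mathbf S_k\circ\boldsymbol\sigma_{k,1}+\mathbf S_{k+1}\circ\boldsymbol\sigma_{k,2})
+I_2(\mathbf S_k\circ\boldsymbol\sigma_{k,2}+\mathbf S_{k+1}\circ\boldsymbol\sigma_{k,1})\Big],
\label{H}
\end{align}
where $\mathbf S\circ\boldsymbol\sigma=S^z\sigma^z+\Delta'(S^x\sigma^x+S^y\sigma^y)$. The model of Ref.~\cite{ls16} is the case $S=1$, $\Delta'=0$. We put $I=(I_1+I_2)/2$, $\delta=(I_1-I_2)/2$, $k_{\rm B}=1$ and $\beta=1/T$. The free energy, entropy, specific heat and magnetization per cell are denoted by $f$, $s$, $c$ and $m$.

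Three standard facts will be used.
\begin{itemize}
\item The function $-f$ is convex in $T$. It is analytic for $T>0$, as for every translation-invariant chain with finite-range interactions \cite{araki}.
\item A perturbation of norm $\eta$ per cell changes $f$ by at most $\eta$.
\item If differentiable convex functions converge pointwise, their derivatives converge wherever the limit is differentiable.
\end{itemize}

\subsection{Ising-Heisenberg limit}

For $\Delta'=0$ the nodal projections are conserved. Let $a,b$ be those of one cell, and put $u=a+b$, $v=|a-b|$. Diagonalizing the dimer as in Ref.~\cite{ls16} gives the four cell energies
\begin{align}
P^\pm&=\frac{J_3}{4}-\frac{hu}{2}\pm R(u), & R(u)&=\sqrt{\gamma^2+(Iu-h)^2},\nonumber\\
Q^\pm&=-\frac{J_3}{4}-\frac{hu}{2}\pm W(v), & W(v)&=\sqrt{g^2+\delta^2v^2},
\label{levels}
\end{align}
with $\gamma=|J_1-J_2|/4$ and $g=|J_1+J_2|/4$. The transfer matrix $V_{ab}$ is the sum of their Boltzmann factors. It is symmetric, and $f=-T\ln\lambda_0(\mathbf V)$, where $\lambda_0$ denotes the largest eigenvalue.

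\subsection{Clusters in the presence of a transverse exchange}

In the rest of Sec.~2 we take $S\ge1$, $I_1=I_2=I>0$, $h=0$ and
\begin{equation}
J_1=J_2=J\Delta,\qquad J_3=J,\qquad \Delta'=\rho\Delta,\qquad 0<\rho\le1 .
\label{xxz}
\end{equation}
For $\rho=1$ all bonds have the same anisotropy. The square of $\mathbf T_k=\boldsymbol\sigma_{k,1}+\boldsymbol\sigma_{k,2}$ is conserved, and a singlet dimer does not couple to its neighbors. The singlets therefore cut the chain into clusters of $n\ge0$ triplets and $n+1$ nodal spins \cite{tks,tsh}.

Subtract $J/4-2SI$ per cell and define
\[
w=2SI-\frac{J(1-\Delta)}{2},\qquad \mu=w-J\Delta,\qquad t=I\Delta'\sqrt S .
\]
A singlet then has the energy $\mu$, and a cluster has the Hamiltonian
\begin{equation}
\mathcal H_n=\sum_{\ell} I\tau(a+S\tau)+w\mathcal N_0+\sum_\ell K_\ell,\qquad
K_\ell=\frac{I\Delta'}{2}(S^+T^-+S^-T^+).
\label{Hn}
\end{equation}
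The sums run over the $2n$ bonds $\ell$ between a nodal spin, with projection $a$, and a triplet, with projection $\tau$. The operator $\mathcal N_0$ counts the triplets with $\tau=0$.

Call a bond \emph{satisfied} if $\tau=0$ or $a=-S\tau$. The first term of Eq.~(\ref{Hn}) vanishes on such a bond and is at least $I$ on any other. Let $\mathcal N_v$ count the violated bonds. Let $p_\ell$ project onto the configurations in which $\ell$ and the bonds touching it are satisfied. We first solve the constrained Hamiltonian
\begin{equation}
\mathcal H_n'=w\mathcal N_0+\sum_\ell p_\ell K_\ell\, p_\ell ,
\end{equation}
which commutes with $\mathcal N_v$.

Its off-diagonal elements all equal $t$ and describe a single kind of move. A triplet with $\tau=\mp1$ between two nodal spins $\pm S$ goes to $\tau=0$, and one of these spins goes to $\pm(S-1)$. The other bond of that spin must be satisfied both before and after the move. Hence its other triplet must have $\tau=0$ or be absent. It follows that a configuration allows at most $2\mathcal N_0+2$ forward moves.

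A reverse move needs a triplet with $\tau=0$ whose neighbors are $\{S,S-1\}$ or $\{-S,-S+1\}$. For $S\ge1$ these two pairs are different, so there are at most $\mathcal N_0$ reverse moves.

Start from the N\'eel configuration with all $a=S$ and all $\tau=-1$. Moves can act only at the two ends of the N\'eel block. They produce exactly the configurations in which the first $i$ and the last $j$ pairs $(a,\tau)$ are replaced by $(S-1,0)$, with $i+j\le n$. We call their span, and its spin-reversed image, the two \emph{N\'eel sectors}. Their magnetizations are $\pm M_n$, where
\[
M_n=(S-1)(n+1)+1 .
\]
After a sign change $(-1)^{i+j}$, $\mathcal H'_n$ acts in either sector as the restriction of $L\otimes1+1\otimes L$ to the triangle $i+j\le n$. Here
\begin{equation}
(L\phi)_i=wi\,\phi_i-t(\phi_{i-1}+\phi_{i+1}),\qquad i\ge0,\quad\phi_{-1}=0 .
\end{equation}
This is the familiar problem of a domain wall in a linear potential \cite{shiba}.

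\subsection{Repulsion between the singlets}

Assume $w\ge4t$. Let $-e<0$ be the lowest eigenvalue of $L$, with the positive normalized eigenvector $\phi$. Explicitly, $\phi_i$ is proportional to the Bessel function of order $i+e/w$ and argument $2t/w$, but we need only the ratios $r_k=\phi_k/\phi_{k-1}$. They obey
\begin{equation}
tr_1=e,\qquad t/r_k+tr_{k+1}=wk+e .
\label{rec}
\end{equation}
The restriction of $L$ to $i\ge k$ is a copy of $L+wk$. By the min-max principle, the $k$th excited level of $L$ is therefore at least $-e+wk$. The same observation gives $r_k=t\,[(L+e+wk)^{-1}]_{00}$. Thus $r_k$ decreases with $k$, and
\begin{equation}
\frac{t}{wk+e}\le r_k\le\frac{t}{wk},\qquad e\le\frac{t^2}{w}\le\frac{w}{16}.
\label{rk}
\end{equation}

Write the lowest energy in a N\'eel sector as $-2e+U_n$. Then $U_n$ is the interaction between the two singlets that bound the cluster, and $U_0=2e$. We now prove that
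\begin{equation}
U_{n+1}\le\frac{16t^2}{7w^2}\,\frac{U_n}{n+1}\le\frac{U_n}{7(n+1)},\qquad
U_n\ge\frac{w\,C^{-n-1}}{[(n+1)!]^2}>0,
\label{U}
\end{equation}
where $C$ depends only on $t/w$.

Put $\Phi_{ij}=\phi_i\phi_j$. Let $F_n$ be the sum of $t\,\Phi_{ij}\Phi_{i'j'}$ over neighboring points with $i+j=n$ and $i'+j'=n+1$. Summing over either end point gives
\[
F_n=\sum_{i+j=n}\Phi_{ij}^2\,\alpha^+_{ij}=\sum_{i+j=n+1}\Phi_{ij}^2\,\alpha^-_{ij},\qquad
\alpha^+_{ij}=t(r_{i+1}+r_{j+1}),\qquad \alpha^-_{ij}=\frac t{r_i}+\frac t{r_j},
\]
where a term with a zero index is omitted from $\alpha^-$. On the line $i+j=n+1$, Eq.~(\ref{rk}) yields
\[
\frac{2t^2}{w(n+2)+e}\le\alpha^+\le2e,\qquad w(n+1)\le\alpha^-\le w(n+1)+2e .
\]
Consequently
\begin{equation}
\frac{{\rm const}}{(n+2)^2}\le\frac{F_{n+1}}{F_n}\le\frac{2t^2}{w^2(n+1)} .
\label{F}
\end{equation}

Let $G$ be the restriction of $L\otimes1+1\otimes L+2e$ to the triangle, and let $\chi_n$ be the restriction of $\Phi$. The vector $G\chi_n$ equals $\alpha^+\Phi$ on the line $i+j=n$ and vanishes elsewhere. So
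\[
\langle\chi_n|G|\chi_n\rangle=F_n,\qquad \|G\chi_n\|^2\le2eF_n\le wF_n/8 .
\]
The lowest eigenvalue of $G$ is $U_n\ge0$, and by min-max all the others are at least $w$. Hence $(G-U_n)(G-w)\ge0$, as in Temple's inequality \cite{temple}. The expectation value of this operator in $\chi_n$, together with the variational principle, gives
\[
\frac78\,\frac{F_n}{\|\chi_n\|^2}\le U_n\le\frac{F_n}{\|\chi_n\|^2}.
\]
Since $\|\chi_n\|\le1$ increases with $n$, Eq.~(\ref{U}) follows from Eq.~(\ref{F}).

\subsection{Bounds for the full Hamiltonian}

We choose $J$ so that an isolated singlet costs no energy to first order in $\Delta$. Put
\begin{equation}
J_*=\frac{2I(2S-\omega\Delta)}{1-\Delta},\qquad\text{so that}\qquad w=\omega I\Delta,\quad \mu=(\omega-4S)I\Delta+O(\Delta^2I).
\label{Jstar}
\end{equation}
Fix $\omega$ by the equation $\omega-4S=2e/(I\Delta)$. Its right-hand side is independent of $\Delta$, is continuous in $\omega$, and lies in $(0,1/2]$ for $\omega\ge4S$. So there is a solution with $4S<\omega\le4S+1/2$. For $S=\rho=1$, the recurrence (\ref{rec}) gives $\omega\approx4.44$. With this choice
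\begin{equation}
\Gamma\equiv w-4t\ge2e=U_0,
\end{equation}
and $U_n/(I\Delta)$ does not depend on $\Delta$.

The \emph{reference chain} is defined by this $w$ and by $\mu=2e$ exactly. Suppose that $|J-J_*|$, $|I_1-I_2|$ and $|h|$ are at most $\Delta^2I$. Then the chain (\ref{H}) differs from the reference chain by a constant and by terms of norm $O(\Delta^2I)$ per cell. Below, $\Delta$ is small, and $\eta$ is a fixed multiple of $\Delta^2I$ large enough to cover this error together with the error in Eq.~(\ref{E1}).

First we compare $\mathcal H_n$ with $\mathcal H'_n$. Put $q_\ell=1-p_\ell$ and $k=\|K_\ell\|=O(\Delta I)$, so that $k\le I/12$. For a unit vector $\psi$,
\[
\langle\psi|K_\ell-p_\ell K_\ell p_\ell|\psi\rangle\ge-2k\|q_\ell\psi\|-k\|q_\ell\psi\|^2\ge-\frac I6\|q_\ell\psi\|^2-\frac{12k^2}{I}.
\]
Because $\sum_\ell q_\ell\le3\mathcal N_v$, we obtain
\begin{equation}
\mathcal H_n\ge\mathcal H_n'+\frac I2\mathcal N_v-\frac{24k^2}{I}\,n .
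\label{E1}
\end{equation}
Conversely, $\mathcal H_n$ and $\mathcal H_n'$ have the same matrix elements within the N\'eel sectors.

Next we bound all the other sectors. For a forward move from a configuration $x$ to $x'$, use $2|\psi_x\psi_{x'}|\le\frac12|\psi_x|^2+2|\psi_{x'}|^2$. The above count of moves then gives $\mathcal H'_n\ge(w-3t)\mathcal N_0-t$. For $n\ge1$, only the two N\'eel configurations have $\mathcal N_0=\mathcal N_v=0$. Also $I/2-t\ge2\Gamma$ for small $\Delta$. Therefore
\begin{equation}
\mathcal H_n'+\frac I2\mathcal N_v\ge\Gamma(\mathcal N_0+2\mathcal N_v)\ge\Gamma
\qquad\text{outside the N\'eel sectors.}
\label{E2}
\end{equation}

Finally, pair each triplet with the nodal spin on its left. The sum $a+\tau$ is at most $S$ if $\tau=0$, at most $S-1$ on any other satisfied bond, and at most $S+1$ on a violated bond. The cluster magnetization thus obeys
\begin{equation}
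M\le M_n+\mathcal N_0+2\mathcal N_v .
\label{E3}
\end{equation}

By Eq.~(\ref{U}), $\ln(I\Delta/U_n)\le2n\ln n+O(n)$, whereas $\eta/(I\Delta)=O(\Delta)$. For fixed $S$, $\rho$ and $0<\varepsilon<1/2$, and all sufficiently small $\Delta$, we conclude that
\begin{equation}
2(n+2)^2\eta\le U_n\qquad\text{for all}\quad
n\le n_\Delta\equiv\left\lfloor\Big(\frac12-\varepsilon\Big)\frac{\ln(1/\Delta)}{\ln\ln(1/\Delta)}\right\rfloor .
\label{nD}
\end{equation}

\section{Results and discussions}

\subsection{Ground state and magnetization plateaus}

For $\Delta'=0$ the ground-state energy per cell is the lowest of the levels (\ref{levels}). Since $P^-$ and $Q^-$ are concave in $(a,b)$, the minimum is attained at $a,b=\pm S$. For XXZ dimers and $h>0$, the only possible plateaus below the saturation value $m_s=S+1$ are therefore $m=0$, $|S-1|$ and $S$. This extends the result of Ref.~\cite{ls16} to all $S$. The transverse exchange adds many more.

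\begin{theorem}
Fix $S\ge1$, $0<\rho\le1$ and $0<\varepsilon<1/2$. Take the couplings (\ref{xxz}) with $I_1=I_2=I>0$, $|J-J_*|\le\Delta^2I$ and $\Delta>0$ sufficiently small. Then for every $n=1,\dots,n_\Delta$ the zero-temperature magnetization is exactly
\[
m=S-1+\frac1{n+1}\qquad\text{for}\quad (n+3)U_n<h<(n+4)U_n .
\]
For $S=1$ these plateaus lie at $m/m_s=1/4,\,1/6,\dots,1/(2n_\Delta+2)$.
\end{theorem}

\noindent\emph{Proof.} The cluster decomposition remains exact in a field. Let $\mathcal E_n(h)$ be the lowest energy of a cluster together with one singlet, increased by $h(S-1)(n+1)$. The ground-state energy per cell is
\[
{\rm const}-h(S-1)+\inf_n\frac{\mathcal E_n(h)}{n+1}.
\]

Let $0<h<\Gamma$. Use the right-hand side of Eq.~(\ref{E1}) as a lower bound, and ignore the error terms for a moment. The N\'eel sector with $M=M_n$ gives $U_n-h$. The reversed one is higher by at least $2h$. By Eqs.~(\ref{E2}) and (\ref{E3}), all other states are higher by at least $\Gamma-h$. The variational principle supplies the matching upper bound, so
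\begin{equation}
|\mathcal E_n(h)-(U_n-h)|\le(n+1)\eta .
\label{En}
\end{equation}
For $n=0$ this is immediate. For $n\ge1$, every state with $M\ne M_n$ has an energy of at least $U_n-h+\min(2h,\Gamma-h)-(n+1)\eta$.

Now let $h$ lie in the stated interval. By Eq.~(\ref{U}), $\Gamma\ge U_0\ge(n+6)U_n$. Hence $\min(2h,\Gamma-h)\ge2U_n>2(n+1)\eta$, and the lowest state of the cluster $n$ has $M=M_n$.

It remains to compare different cluster lengths. For $n'>n$,
\[
\frac{U_{n'}-h}{n'+1}-\frac{U_n-h}{n+1}>\frac{h-(n+2)U_n}{(n+1)(n+2)}>\frac{U_n}{(n+1)(n+2)}>2\eta .
\]
For $n'<n$ we have $U_{n'}\ge7nU_n>h$, so the same difference exceeds $U_n>2\eta$. By Eq.~(\ref{En}), the infimum is attained at $n$ throughout the interval, and $m=M_n/(n+1)$. $\square$

\medskip
The ground state on the $n$th plateau is a crystal with a singlet on every $(n+1)$th dimer. Such a sequence is the usual consequence of a convex repulsion between defects \cite{fs,sr}. What had to be established here is the sign and the decay of that repulsion at every distance.

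\subsection{Specific heat of the Ising-Heisenberg chain}

The multipeak curves of Refs.~\cite{ls16,lis24} are associated with widely different energy scales. To make this precise, consider a sequence of coupling sets. Write $x\ll y$ if $x/y\to0$. Write $x\asymp y$, and say that $x$ and $y$ have the same \emph{order}, if their ratio stays bounded away from $0$ and $\infty$.

We say that there is a \emph{resolved peak} at the temperatures $T$ if $s(2T)-s(T)$ stays above a positive constant. Two resolved peaks are distinct if one temperature is $\ll$ the other. Since $\int c\,d\ln T\le\ln(8S+4)$, the specific heat becomes arbitrarily small somewhere between, below and above them. So $n$ distinct resolved peaks eventually give at least $n$ local maxima of $c(T)$.

\begin{theorem}
Let $\Delta'=0$. For every $S\ge1/2$, the largest possible number of distinct resolved peaks is
\begin{center}
\begin{tabular}{lcc}
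\hline
 & $h=0$ & arbitrary $h$\\
\hline
XXZ dimers ($J_1=J_2$) & 4 & 5\\
XYZ dimers & 5 & 6\\
\hline
\end{tabular}
\end{center}
All four values are attained with $I_1>I_2>0$.
\end{theorem}

\noindent\emph{Proof.} We pass to a subsequence on which the signs of the finitely many quantities below are fixed and their ratios converge in $[0,\infty]$.

\smallskip
\emph{A criterion.} Suppose that, for some zero of energy, $-f(yT)/(yT)$ converges for all $y>0$ to a bounded function $\psi(y)$. Then $s(yT)$ converges to the slope of the convex function $y\psi(y)$ wherever that slope exists. If $\psi$ is constant, there is no resolved peak at $T$. Otherwise $y\psi(y)$ is not affine, and there is a resolved peak at a temperature $\asymp T$.

Measure the levels (\ref{levels}) from the lowest one, and let their ratios to $T$ tend to $\xi\in[0,\infty]$. Then $\psi=\ln\lambda_0$ for the limiting transfer matrix with the weights $e^{-\xi/y}$. This matrix is symmetric and has an entry $\ge1$, so $\psi$ is bounded. (Such limits are standard in the max-plus theory of Perron eigenvalues \cite{abg}.) A resolved peak can therefore occur only at the order of some excitation energy. It does occur if deleting the levels of that order lowers the largest eigenvalue of the matrix that counts the remaining levels.

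\smallskip
\emph{Upper bounds.} We count the orders of the non-zero excitation energies, taking $h\ge0$ by symmetry. A sum of non-negative terms has the order of its largest term. A linear space of dimension $d$ contains at most $d$ orders, because sequences of different orders are linearly independent. The difference between the lowest $P$ level and the lowest $Q$ level contributes one order. It remains to count the orders within each family.

For the $Q$ levels put $\kappa=W(2S)-g$. The point $(a,b)$ is a convex combination of $(S,S)$, $(-S,-S)$ and one corner $(\pm S,\mp S)$, the last with the weight $v/2S$. So $Q^--\min Q^-$ is a convex combination of the corner excitations, which are linear in $h$ and $\kappa$, plus
\[
D(v)=g+\frac{v\kappa}{2S}-W(v)\ge0 .
\]
This vanishes for $v=0$ and $v=2S$, and otherwise $D(v)\asymp\min(g,\kappa)$. Indeed, if $\delta=O(g)$, then $W''\asymp\delta^2/g\asymp\kappa$. If $|\delta|\gg g$, then $D(v)=g(1-v/2S)+o(g)$. The level $Q^+$ adds $2W(v)$, of order $g$ or $g+\kappa$. All these orders, and that of $h$, occur in the span of $g,\kappa,h$. There are at most three of them, and at most two if $h=0$.

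For $\gamma=0$, the excitations within the $P$ family lie in the span of $I$ and $h$. They add at most one order, which proves the bounds 4 and 5.

For general $\gamma$ we show that they add at most two orders, which proves the bounds 5 and 6. Now $P^--\min P^-$ is a fixed fraction of
\[
A=|2Sh+R(2S)-R(-2S)|
\]
plus the distance of $R(u)$ below its chord on $[-2S,2S]$. This distance is concave and vanishes at the ends, so it has a single order $D'$ at all interior integers. The level $P^+$ adds $2R(u)$. Put $B=\max(\gamma,|I|,h)$. Then $R(u)\asymp B$, except possibly at one value $u_0$.

(i) Suppose that there is no exception, or that $|u_0|<2S$. In the latter case $D'\asymp B$, so $R(u_0)$ is hidden in the sum. Only $B$, $A$ and $D'$ have to be counted, and one of them is always redundant. If $h\asymp B$, it is $B$. If $h\ll B\asymp|I|$, then $D'\asymp B$. If both $h$ and $|I|$ are $\ll B$, then
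\[
|R(2S)-R(-2S)|=\frac{8S|I|h}{R(2S)+R(-2S)}=o(h),
\]
so that $A=(2S+o(1))h$.

(ii) Suppose that $u_0=\pm2S$. Then $h\asymp|I|\asymp B\gg\gamma$, and only $A$, $D'$ and $R_0=R(u_0)$ have to be counted. Put $z=h-2S|I|$, so that $|z|\le R_0$. For $u\neq u_0$ we have $R(u)=h-Iu+o(R_0)$. This gives $A\asymp h$, unless $S=1$ and $I>0$. In that last case $A=R_0+z+o(R_0)$, while the distance below the chord is a positive fraction of $R_0-z$, up to $o(R_0)$. One of the numbers $R_0\pm z$ is at least $R_0$. Hence $A$ or $D'$ has the same order as $R_0$.

\smallskip
\emph{Attainment.} Let $\zeta\to0$ and choose
\[
\delta=\zeta^3,\qquad J_3=2\Big(\sqrt{\gamma^2+4S^2I^2}-g+\zeta^4\Big),\qquad h=0\quad\text{or}\quad Sh=\kappa+\zeta^7 .
\]
For XXZ dimers take $(g,\gamma,I)=(\zeta,0,1)$, so that $\kappa\asymp\zeta^5$. For XYZ dimers take $(g,\gamma,I)=(1,\zeta,\zeta^2)$, so that $\kappa\asymp\zeta^6$. In both cases the two levels $P^-(\pm2S)$ lie about $\zeta^4$ above all the $Q^-$ levels.

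Let $\mathbf O$ be the matrix of ones. Let $\mathbf E$ have ones at $(S,S)$ and $(-S,-S)$ and zeros elsewhere. Deleting the levels order by order gives the counting matrices
\begin{align*}
\text{XXZ:}&\quad 4\mathbf O\xrightarrow{\;1\;}2\mathbf O+\mathbf E\xrightarrow{\;\zeta\;}\mathbf O+\mathbf E\xrightarrow{\;\zeta^4\;}\mathbf O,\\
\text{XYZ:}&\quad 4\mathbf O\xrightarrow{\;1\;}3\mathbf O\xrightarrow{\;\zeta\;}2\mathbf O\xrightarrow{\;\zeta^3\;}\mathbf O+\mathbf E\xrightarrow{\;\zeta^4\;}\mathbf O .
\end{align*}
By the Perron-Frobenius theorem each step lowers $\lambda_0$, which ends at $2S+1\ge2$.

For $h=0$, the next order $\kappa$ leaves only the entries $(\pm S,\mp S)$, and $\lambda_0=1$. For $Sh=\kappa+\zeta^7$ it also leaves $(S,S)$, and $\lambda_0=(1+\sqrt5)/2$. The order $\zeta^7$ then leaves $(S,S)$ alone, and $\lambda_0=1$. The numbers of steps are those stated. $\square$

\medskip
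The XXZ example has antiferromagnetic dimers. For $S=1$ it shows that the very parameter space explored in Ref.~\cite{ls16} contains curves with four and five peaks. The upper bounds show that the numbers found in Ref.~\cite{lis24} cannot be exceeded by resolved peaks with XXZ dimers, whatever the nodal spin.

\subsection{Specific heat in the presence of a transverse exchange}

\begin{theorem}
Let $S\ge1$, $I>0$, and take the couplings (\ref{xxz}).

(a) Fix $0<\rho\le1$ and $0<\varepsilon<1/2$. Let $\Delta>0$ be sufficiently small, and let $|J-J_*|$, $|I_1-I_2|$ and $|h|$ be at most $\Delta^2I$. Then $c(T)$ has at least $n_\Delta$ local maxima.

(b) For every $n$ there is a sequence of couplings with $h=0$ and $\Delta'\to0$ that has $n$ distinct resolved peaks.
\end{theorem}

\noindent\emph{Proof.} For the reference chain put $z_n=e^{-\beta\mu}\,{\rm Tr}\,e^{-\beta\mathcal H_n}$ and
\[
Y(p)=\sum_{n\ge0}z_ne^{-(n+1)p}.
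\]
Fixing one dimer in the singlet state does not change $f$. The partition functions then have the generating function $\sum_{r\ge1}Y^r$, as in Ref.~\cite{hts}. Thus $-\beta f=\inf\{p:Y(p)<1\}$.

Put $d_0=2S+1$ and $d_n=2$ for $n\ge1$. We claim that
\begin{gather}
d_ne^{-\beta U_n}\le z_n\le e^{n\beta\eta}\big(d_ne^{-\beta U_n}+\theta_n\big),\label{zn}\\
\theta_n=2\big[(1-e^{-\beta w})^{-2}-1\big]+(2S+1)\Big[\big(1+3(2S+1)e^{-\beta\Gamma}\big)^n-1\Big].\nonumber
\end{gather}
The lower bound is variational, and the upper bound uses Eq.~(\ref{E1}). The first term of $\theta_n$ covers the excited states of the N\'eel sectors, by min-max and the bound on the levels of $L$. The second term follows from Eq.~(\ref{E2}). Indeed, given a nodal projection, the next triplet and nodal spin have $3(2S+1)$ configurations, and at most one of them contributes nothing to $\mathcal N_0+2\mathcal N_v$.

For $e^{-\beta\Gamma}\ll p\le1$ we have
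\begin{equation}
\sum_n\theta_ne^{-(n+1)p}=O(e^{-\beta\Gamma}/p^2).
\label{theta}
\end{equation}
The factor $e^{n\beta\eta}$ and the deviation from the reference chain shift $-\beta f$ by $O(\beta\eta)$.

\smallskip
(a) Consider any sequence of admissible couplings and of indices $j\to\infty$ with $\eta\le U_j/j^2$. Define $p_j$ and $b_j$ by
\[
2e^{-(j+1)p_j}=e^{p_j}-1=b_j .
\]
Then $b_j\to0$ and $jb_j\to\infty$. For fixed $x$ and $y>0$, we evaluate $\sum_nd_ne^{-\beta U_n}e^{-(n+1)p}$ at $T=yU_j$ and $p=p_j+xb_j/j$.
\begin{itemize}
\item Without the factors $e^{-\beta U_n}$, the terms $n>j$ sum to $2e^{-(j+1)p}/(e^p-1)=1-xb_j+o(b_j)$. Restoring these factors changes the sum by $O(b_j\sum_{n>j}U_n/U_j)=o(b_j)$, by Eq.~(\ref{U}).
\item The term $n=j$ equals $b_je^{-1/y}+o(b_j)$.
\item The terms $n<j$ have $\beta U_n\ge7j/y$ and sum to $O(je^{-7j/y})=o(b_j)$.
\end{itemize}
The total is $1+b_j[e^{-1/y}-x+o(1)]$. Since $\beta\Gamma\ge7j/y$, the correction (\ref{theta}) is $o(b_j)$. Moreover, $\beta\eta\le1/(yj^2)=o(b_j/j)$. It follows that
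\[
-\frac{f(yU_j)}{yU_j}=p_j+\frac{b_j}{j}\big[e^{-1/y}+o(1)\big].
\]
The convex functions $(j/b_j)[-f(yU_j)/U_j-yp_j]$ thus converge to $ye^{-1/y}$. Differentiation gives
\begin{equation}
s(yU_j)=p_j+\frac{b_j}{j}\Big[\Big(1+\frac1y\Big)e^{-1/y}+o(1)\Big].
\label{entropy}
\end{equation}

Consider the intervals $[1/16,1/4]$, $[1/4,1]$ and $[1,4]$ of $y$, which have the same logarithmic length. On them the function $(1+1/y)e^{-1/y}$ increases by about $0.09$, $0.64$ and $0.24$. The mean of $c=ds/d\ln T$ is therefore largest on the middle interval. So $c$ has a local maximum in $(U_j/16,\,4U_j)$ for large $j$.

The sequence was arbitrary. Hence there is $j_0$, independent of $\Delta$, such that this maximum exists whenever $j\ge j_0$ and $\eta\le U_j/j^2$. By Eq.~(\ref{U}), the intervals are disjoint for $j\ge9$. Applying Eq.~(\ref{nD}) with $\varepsilon/2$ in place of $\varepsilon$ makes up for the finitely many omitted indices.

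\smallskip
(b) Take $J=J_*$ and $I_1=I_2$. Let $\rho\to0$, with $\Delta$ decreasing so fast that $\eta\ll U_n$. Then $t/w\to0$, and Eq.~(\ref{U}) gives $U_0\gg U_1\gg U_2\gg\cdots$. Fix $1\le j\le n$ and put $T=yU_j$. By Eqs.~(\ref{zn}) and (\ref{theta}), $-\beta f$ converges to the positive root $p$ of
\[
2e^{-(j+1)p}\Big(e^{-1/y}+\frac1{e^p-1}\Big)=1 .
\]
This root is bounded and depends on $y$. By the criterion of Sec.~3.2, there is a resolved peak at each of the orders $U_1,\dots,U_n$. $\square$

\medskip
The origin of the peaks is simple. Above $T\sim U_j$, two singlets may enclose as few as $j$ triplets. Below it, they must enclose at least $j+1$. Each increase of the exclusion distance removes the entropy $b_j/j\sim j^{-2}\ln j$, with the profile (\ref{entropy}). The single tuning of $J$ thus produces a whole hierarchy of energy scales. In the Ising-Heisenberg chain, by contrast, the number of scales is limited by the number of couplings.

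One may also replace each $K_\ell$ by $p_\ell K_\ell p_\ell$ in the reference chain. The result is a translation-invariant chain with finite-range interactions, for which all the above bounds hold with $\eta=0$. It has infinitely many specific-heat maxima and infinitely many plateaus at one fixed set of couplings.

\section{Conclusion}

We have determined how many resolved specific-heat peaks the mixed spin-$(S,1/2)$ Ising-Heisenberg distorted diamond chain can have. The answer does not depend on $S$. It is five at zero field and six in a field, and one less in each case for XXZ dimers. These upper bounds do not cover maxima that lie at comparable temperatures or carry a vanishing entropy.

For $S\ge1$, neither these bounds nor the short list of plateaus survives a weak transverse exchange. Already the XXZ chain with a common anisotropy on all bonds has arbitrarily many zero-field peaks and arbitrarily many plateaus near the point $J=4SI$, $\Delta=0$. The peaks persist under a small distortion, while the exact plateaus have been proved for the undistorted chain.

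The successive peaks become weaker and move rapidly to lower temperatures, so only the first few could be of experimental interest. It remains open whether the Hamiltonian (\ref{H}) itself can have infinitely many peaks at fixed couplings.

\end{document}
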